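\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[The $\rho$-Nitsche conjecture and curvature]{The $\rho$-Nitsche conjecture for nonnegatively curved annuli with nearly flat ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an annulus with a radial metric $\rho$. The $\rho$-Nitsche conjecture predicts the largest modulus of a domain that admits a harmonic homeomorphism onto $\A$.
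{\it We prove the conjecture for nonnegatively curved annuli with convex parallels and total curvature less than $2\pi$, provided that the curvature is small in collars of the two boundary circles.}
The modulus is unrestricted, and so is the distribution of curvature between the collars. The conjecture also holds for all annuli in a small disk of any smooth radial metric, including the hyperbolic one. On the other hand, an arbitrarily small amount of negative curvature between two flat collars can make it false. The results extend the theorem of Iwaniec, Kovalev and Onninen (J. Amer. Math. Soc. (2011)) on the Euclidean metric.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the question of which doubly connected domains can be mapped onto a given annulus by a harmonic homeomorphism. Iwaniec, Koh, Kovalev and Onninen \cite{IKKO} for the plane, and Kalaj \cite{K14} for metrics of bounded curvature and finite area, showed that such a mapping exists if the modulus of the domain does not exceed that of the target. For radial metrics Kalaj conjectured the exact threshold. We first recall his conjecture.

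\subsection{Harmonic mappings and radial metrics}
In geodesic polar coordinates a radial metric $\rho(|w|)|dw|$ has the form
\[
dr^2+f(r)^2d\theta^2,\qquad f=|w|\rho .
\]
Let $\A=\{r_0<r<r_1\}$, where $f$ is smooth and positive on $[r_0,r_1]$. We write $k=df/dr$, so that $2\pi k$ is the total geodesic curvature of a parallel, and we assume that $k>0$. The Gauss curvature is $K=-f^{-1}dk/dr$ and the area element is $d\mathcal A=f\,dr\,d\theta$. A mapping $h=(r,\theta)$ of a plane domain into $\A$ is harmonic if
\begin{equation}\label{el}
\Delta r=fk|\nabla\theta|^2,\qquad \dv(f^2\nabla\theta)=0 .
\end{equation}
The modulus is normalized by $\Mod\{1<|z|<e^\tau\}=\tau$. Radial solutions of \eqref{el} give harmonic diffeomorphisms onto $\A$ for all moduli up to and including
\[
\Psi(\A)=\int_{r_0}^{r_1}\frac{dr}{\sqrt{f(r)^2-f(r_0)^2}} .
\]
The last of them, whose Jacobian vanishes on the inner circle, is the \emph{critical Nitsche map}. The \emph{$\rho$-Nitsche conjecture} (\cite{K16}, \cite[Conjecture~9.2]{K14}) states that a harmonic homeomorphism of $\Omega$ onto $\A$ exists only if $\Mod\Omega\le\Psi(\A)$.

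The Euclidean case was posed by Nitsche \cite{N} in 1962 and settled by Iwaniec, Kovalev and Onninen \cite{IKO}. Deng, Li, Liu and Ma \cite{DLLM} recently gave another proof, valid in all dimensions. The flat density $|w|^{-2}$ is treated in \cite{FT}. For curved metrics, non-sharp bounds were obtained in \cite{K11,K17}. The closest earlier work is \cite{K26}. There Kalaj proves the conjecture for sufficiently thin hyperbolic annuli, and disproves it for large annuli when the curvature is bounded above by a negative constant. Our main concern is with curved annuli of large modulus.

\subsection{Statement of results}
\begin{theorem}\label{main}
For every $\eta\in(0,1)$ there is $\delta\in(0,1)$ with the following property. Suppose that
\begin{enumerate}[\ \ (a)]
\item $\eta\le k\le1/\eta$ and $\int_\A K\,d\mathcal A\le2\pi(1-\eta)$;
\item $K\ge0$ or, more generally, $K\ge-\delta/f(r_1)^2$;
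\item the integral of $|K|\,d\mathcal A$ over the union of the collars $\{f\le f(r_0)/\delta\}$ and $\{f\ge\delta f(r_1)\}$ is at most $\delta$.
\end{enumerate}
Then a doubly connected domain $\Omega$ admits a harmonic homeomorphism onto $\A$ if and only if $\Mod\Omega\le\Psi(\A)$.
\end{theorem}

The flat case with $k=1$ is the inequality of \cite{IKO}, which we do not use. In the next two corollaries all annuli are centered at the origin.

\begin{corollary}\label{complete}
Consider a smooth complete radial metric on the plane with $K\ge0$ and total curvature at most $2\pi(1-\eta)$.
\begin{enumerate}[\ \ (i)]
\item There is a compact interval in $(0,\infty)$ such that the $\rho$-Nitsche conjecture holds whenever neither $r_0$ nor $r_1$ belongs to it.
\item The conjecture holds for all annuli if the total curvature is below an absolute constant, or if $\sup f^2K$ is below a constant depending on $\eta$.
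\end{enumerate}
\end{corollary}

\begin{corollary}\label{small}
There is an absolute constant $\delta_0>0$ such that the $\rho$-Nitsche conjecture holds for every annulus in a disk with a smooth radial metric for which $\sup|K|\cdot\mathrm{Area}\le\delta_0$. In particular it holds for all annuli in a hyperbolic disk of a fixed positive radius.
\end{corollary}

The sign of the curvature cannot be traded for its smallness.

\begin{theorem}\label{neg}
Let $f$ be smooth on $(0,\infty)$ with $k>0$. Suppose that $f=k_-r$ for small $r$, that $k=k_+$ for large $r$, and that $k_-<n/2<k_+$ for some integer $n$. If $r_0$ is small and $r_1$ is large, then some annulus of modulus greater than $\Psi(\A)$ admits a harmonic diffeomorphism onto $\A$.
\end{theorem}

Take $n=2$ and $k_\pm$ close to $1$, and smooth the cone point inside $\{r<r_0\}$. We obtain complete metrics on the plane with arbitrarily small $\int|K|\,d\mathcal A$ for which the conjecture fails, although (a) and (c) hold.

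The proof of Theorem~\ref{main} runs as follows. In \S\ref{ident} we derive two identities valid for all radial metrics. The first settles the flat case and the second settles thin annuli. We then consider a sequence of counterexamples with $\delta\to0$, for which \S\ref{apriori} gives bounds independent of the modulus. The main point is Lemma~\ref{dec}. When $K\ge0$, the dilatation of $h$ is logarithmically subharmonic, and this forces it to be small almost everywhere with respect to the curvature. Thus the two ends decouple, and the mappings converge to the critical Nitsche map (\S\ref{conv}). In \S\ref{second} the same lemma, applied to the deviation from that map, reduces the theorem to a second variation on flat cones. Theorem~\ref{neg} is proved in \S\ref{negsec}.

\begin{remark}
The constant $\delta$ comes from a compactness argument and is not explicit. We expect that (c) is unnecessary when $K\ge0$, but we do not prove this.

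Some ingredients are borrowed. The holomorphy behind Lemma~\ref{hol} is the classical source of the Bochner formula, see \cite{SY}. Averaging over the inner circle against the angular measure of the image was suggested by the couplings of \cite{DLLM}. Lemma~\ref{pic} is an identity of Picone type, and exponentials of potentials are estimated as in \cite{BM}.
\end{remark}

\section{Two identities}\label{ident}
A harmonic homeomorphism is a diffeomorphism, by Heinz's extension of Lewy's theorem \cite{H}. Restrict it to the preimage of a slightly smaller closed annulus. The modulus and $\Psi$ converge under this exhaustion, and (a)--(c) persist with $\eta/2$ and $2\delta$. It is therefore enough to consider a smooth, sense-preserving harmonic diffeomorphism
\[
h=(r,\theta)\colon\Sigma=[0,\tau]\times\mathbb R/2\pi\mathbb Z\longrightarrow\overline\A,\qquad r(0,\cdot)=r_0 .
\]
We write $z=t+is$ on $\Sigma$. The mean in $s$ is denoted by $\av\cdot$, and integrals over subsets of $\Sigma$ are taken against $dt\,ds/2\pi$. The Jacobian is $J=f(r_t\theta_s-r_s\theta_t)$. On $\partial\Sigma$ we have $r_t>0$ and $\theta_s>0$.

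Normalize $f(r_0)=1$ and put
\[
f_1=f(r_1),\quad f=\cosh\omega,\quad S=\sinh\omega,\quad x=\int_{r_0}^r\frac{dr}S,\quad T=\Psi(\A).
\]
We regard $f,k,\omega,S$ as functions of $x\in[0,T]$, so that $\omega'=k$, $S'=kf$ and $k'=-KfS$. Let $\beta=S'/S$. The critical map is $x=t$, $\theta=s$. The deviation from it is measured by
\[
\vt=\theta-s,\qquad D=(x-t,\vt),\qquad V=\nabla x-\nabla^\perp\theta=(x_t-\theta_s,\ x_s+\theta_t).
\]
In these variables \eqref{el} becomes
\begin{equation}\label{elx}
\Delta x=\beta(|\nabla\theta|^2-|\nabla x|^2),\qquad \Delta\theta=-2k\tanh\omega\,\nabla x\cdot\nabla\theta ,
\end{equation}
or equivalently
\begin{equation}\label{flux}
\dv(S^2V)=SS'|V|^2,\qquad \curl(f^2V)=0 .
\end{equation}
We have to show that $\int V_1=T-\tau$ is nonnegative. We shall also use the function $\Phi=\int_{r_0}^rf\,dr$, for which
\begin{equation}\label{Phi}
0\le\Phi\le f^2/2\eta,\qquad \Delta\Phi=k|\nabla h|^2\ge2\eta J .
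\end{equation}

\subsection{Two holomorphic functions}
Put $a=2(r_z+if\theta_z)$ and $b=2(r_z-if\theta_z)$. Then $|a|^2-|b|^2=4J>0$, and \eqref{el} gives
\[
a_{\bar z}=-ik\theta_{\bar z}\,a,\qquad b_{\bar z}=ik\theta_{\bar z}\,b .
\]
The product $\varphi=ab$ is four times the Hopf differential. Define $U$ and $N$ by
\begin{align*}
\Delta U&=KJ,& U_t(0,\cdot)&=-k(0)\theta_s,& U(\tau,\cdot)&=0,\\
\Delta N&=0,& N_t(0,\cdot)&=-\theta_s,& N(\tau,\cdot)&=0,
\end{align*}
and let $N_1=N-(\tau-t)$. Since $d(k\,d\theta)=-KJ\,dt\wedge ds$, there is a single-valued function $\chi$ with
\[
\chi_s=k\theta_s+U_t,\qquad \chi_t=k\theta_t-U_s,\qquad \chi(0,\cdot)=0 .
\]
In particular $\av U(t)=\int_t^\tau\av{k\theta_s}\,dt$.

\begin{lemma}\label{hol}
The functions $A=ae^{U+i\chi}$ and $B=be^{-U-i\chi}$ are holomorphic, the mean $\av{\log|A|}$ is constant, and $\Delta\log|a|=-KJ$. Moreover
\begin{align}
f_1\av{\theta_s\cos\chi}(\tau)&=\av{r_t\sinh U+\theta_s\cosh U}(0),\label{master}\\
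\av{\theta_sU}(0)&=\av U(0)+k(0)\int|\nabla N_1|^2-\int N_1KJ .\label{green}
\end{align}
\end{lemma}

\begin{proof}
We have $(U+i\chi)_{\bar z}=ik\theta_{\bar z}$, so $A$ and $B$ are holomorphic. On $t=0$,
\[
\re A=(r_t+\theta_s)e^U>0,\qquad \re B=(r_t-\theta_s)e^{-U}.
\]
Thus $A$, which has no zeros, has winding number zero. This gives the statements on $\log|A|$ and $\log|a|$. On $t=\tau$,
\begin{equation}\label{AB}
A-\overline B=2f_1\theta_se^{i\chi}.
\end{equation}
As $\av{A-B}$ is constant, \eqref{master} follows. By Green's formula,
\[
\av{(\theta_s-1)U}(0)=\int\nabla N_1\cdot\nabla U=k(0)\av{N_1\theta_s}(0)-\int N_1KJ .
\]
Finally $\av{N_1}=0$, so $\av{N_1\theta_s}(0)=\int|\nabla N_1|^2$.
\end{proof}

If $K=0$, then $U=kN\ge0$, and Lemma~\ref{hol} with Jensen's inequality gives $\cosh kT=f_1\ge\cosh k\tau$. This is the Nitsche bound.

\subsection{Boundary layers}
Fix $\ell\in(0,T]$ and a real number $\ell'$. Where $x<\ell$, put
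\[
X=\ell-x,\quad y=\frac{\ell'-t}X,\quad u=\ell'-t-X,\quad \lambda=S^2\int_x^\ell\frac{dx}{S^2},\quad \kappa=\beta\lambda ,
\]
and
\begin{align*}
q(t)&=\av{u\theta_s+u^2\theta_s/X+\lambda y^2V_1},\\
Q&=\bigl|X\nabla y-(1-\lambda/X)yV\bigr|^2+\bigl(\kappa-(1-\lambda/X)^2\bigr)y^2|V|^2 .
\end{align*}

\begin{lemma}\label{pic}
We have $q'=\av Q$. Assume (a) and (b), and let $m_0^2=1+\eta^{-2}$ and $\xi=m_0\coth(m_0X)/\beta$. There is $\ell_0=\ell_0(\eta)>0$ such that, for $X\le2\ell_0$,
\begin{equation}\label{margin}
\kappa\ge\frac1{1+\xi},\qquad \kappa-\Bigl(1-\frac\lambda X\Bigr)^2\ge\frac{\xi}{2(1+\xi)^2}.
\end{equation}
Consequently $\tau\le T$ whenever $T\le2\ell_0$.
\end{lemma}

\begin{proof}
By \eqref{flux},
\begin{equation}\label{lam}
\dv(\lambda V)=\kappa|V|^2-\nabla x\cdot V .
\end{equation}
Also $1=|\nabla(Xy)|^2=|X\nabla y-y\nabla x|^2$. Using $\nabla^\perp\theta=\nabla x-V$ we obtain
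\[
1+\dv\bigl(y^2(\lambda V+X\nabla^\perp\theta)\bigr)=X^2|\nabla y|^2-2(X-\lambda)y\nabla y\cdot V+\kappa y^2|V|^2=Q .
\]
Since $Xy^2=\ell'-t+u+u^2/X$, averaging gives $q'=\av Q$.

We have $S''=(k^2-Kf^2)S\le m_0^2S$. By Sturm's comparison,
\[
S(x+x')\le S(x)\bigl(\cosh m_0x'+\beta(x)m_0^{-1}\sinh m_0x'\bigr),\qquad x'\ge0 .
\]
Hence $X\ge\lambda\ge1/(\beta(1+\xi))$. With $\zeta=1-\tanh(m_0X)/(m_0X)$ this yields
\[
\kappa-\Bigl(1-\frac\lambda X\Bigr)^2\ge\frac{1+\xi-(1+\zeta\xi)^2}{(1+\xi)^2}=\frac{\xi(1-2\zeta-\zeta^2\xi)}{(1+\xi)^2}.
\]
Here $\zeta=O(X^2)$, and $\xi=O(1/X)$ because $\beta\ge\eta$. This proves \eqref{margin}.

If $T\le2\ell_0$, take $\ell=T$ and $\ell'=\tau$. Then $Q\ge0$. As $t\to0$ we have $\lambda V_1\to r_t/k(0)$, so $q(0)\ge\tau^2/T-\tau$. Since $y$ is bounded, $q(\tau)=0$. Thus $\tau\le T$.
\end{proof}

\section{A priori estimates}\label{apriori}
Suppose that Theorem~\ref{main} is false for some $\eta$. Then there is a sequence of metrics and mappings as above with $\delta\to0$ and
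\[
\tau>T>2\ell_0 .
\]
We work with this sequence until the end of \S\ref{second}, omit its index, and pass freely to subsequences. Constants $C$ do not depend on the index. We may assume that $k(0)\to k_0$, that $k(T)\to k_1$, and that either $T$ converges (the \emph{short case}) or $T\to\infty$ (the \emph{long case}). Put $d=\ell_0/8$. In this section $d$ may be replaced by any smaller positive number.

For fixed $L$ the sets $\{x\le L\}$ and $\{x\ge T-L\}$ eventually lie in the collars, so their total absolute curvature tends to zero. Let $\mu$ be the measure $K^+J\,dt\,ds/2\pi$. By (a) and (b),
\[
\int K^-J\le C\delta,\qquad \mu(\Sigma)\le1-\frac\eta2,\qquad \av{k\theta_s}(t)=k(0)-\int_{t'<t}KJ\in\Bigl[\frac\eta2,\frac2\eta\Bigr].
\]
The measure $d(1/k)$ on $[0,T]$ is $k^{-2}$ times the image of $KJ\,dt\,ds/2\pi$ under $x$. By (b),
\begin{equation}\label{negpart}
d(1/k)\ge-C\delta e^{-2\eta(T-x)}dx .
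\end{equation}

Let $\mathcal G$ be the Green function of $\Sigma$ with the Neumann condition on $t=0$ and the Dirichlet condition on $t=\tau$. Then
\begin{equation}\label{rep}
N(z)=\av{\mathcal G(z,\cdot)\theta_s}(0),\qquad U(z)=k(0)N(z)-\int\mathcal G(z,\cdot)KJ .
\end{equation}
The Fourier series of $\mathcal G$ shows that, uniformly for $\tau\ge2\ell_0$ and $d\le t\le\tau-d/2$,
\[
\mathcal G(z,z')=\tau-\max(t,t')+\log^+\frac1{|z-z'|}+O(1).
\]
For $t=0$ the same formula holds with the logarithm doubled.

\begin{lemma}\label{upper}
We have $|A|\le Cf_1$ for $d\le t\le\tau-d$, and
\begin{align}
\int_t^{t+d}\av{e^{-2U}}\,dt&\le Ce^{-2\av U(t)},\qquad d\le t\le\tau-2d,\label{BM}\\
\omega(x(t,s))&\le\omega(T)-\av U(t)+C_0\qquad\text{on }\Sigma.\label{growth}
\end{align}
\end{lemma}

\begin{proof}
By (b) and \eqref{Phi}, the function $U-k(0)N+\delta\Phi/(2\eta f_1^2)$ is subharmonic, and its $t$-derivative on $t=0$ is nonnegative. Hence $U\le k(0)N+C\delta$. In particular $U\le C$ on the band $\tau-d\le t\le\tau-d/2$. From \eqref{Phi} we also get $\int(\tau-t)|\nabla h|^2\le Cf_1^2$. So the integral of $|A|^2$ over this band is at most $Cf_1^2$.

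Write $A=\sum A_ne^{nz}$. Then $|A_n|\le Cf_1e^{-n(\tau-3d/4)}$ for $n\ge0$. Since $\re A>0$ on $t=0$, we have $|A_{-n}|\le|A_n|+2|A_0|$. The bound on $A$ follows.

By \eqref{rep}, for $d\le t\le\tau-d$,
\[
U-\av U\ge-C-\int\log^+\frac1{|z-z'|}\,d\mu(z').
\]
As $\mu(\Sigma)\le1-\eta/2$, Jensen's inequality gives \eqref{BM}. Therefore on some circle of the band $[t,t+d]$ we have $\av{|a|}\le Cf_1e^{-\av U(t)}$. The image of this circle has length at most $2\pi\av{|a|}$ and winds around $\A$. Both $\min f$ and the oscillation of $f$ on it are bounded by a multiple of its length. Finally, $\max_sx(t,s)$ increases with $t$ because $h$ is a homeomorphism, and $\av U$ is uniformly Lipschitz. This gives \eqref{growth} for all $t$.
\end{proof}

For $0\le c\le T$ put $I(c)=\int_{x>c}kV_1$. Then $I(0)=\omega(T)-\av U(0)$ and
\begin{equation}\label{abel}
0>T-\tau=\frac{I(0)}{k(0)}+\int_0^TI(c)\,d\Bigl(\frac1{k(c)}\Bigr).
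\end{equation}

\begin{lemma}\label{bounds}
We have $-C\le I(c)\le C(1+T-c)$, $I(0)\le C$, $\tau\le T+C$, and
\begin{equation}\label{growth2}
\omega(x(t,s))\le(k(0)+C\delta)t+C .
\end{equation}
For every $L$, the $\mu$-measure of $\{t\le L\}\cup\{t\ge\tau-L\}$ tends to zero.
\end{lemma}

\begin{proof}
Let $t_c$ be the least $t$ with $\av U(t)\le\omega(T)-\omega(c)+C_0$. Then
\[
(T-c)/C\le\tau-t_c\le C(1+T-c),
\]
and $x<c$ for $t<t_c$ by \eqref{growth}. Hence
\[
I(c)=\omega(T)-\omega(c)-\av U(t_c)+\int_{t>t_c,\ x\le c}k\theta_s .
\]
Let $e_c(c')\in[0,\tau-t_c]$ be the mean of $(t-t_c)^+$ over the curve $x=c'$ with respect to $d\theta/2\pi$. By Stokes' theorem the last integral equals
\[
k(c)e_c(c)-\int_0^ce_c(c')\,dk(c').
\]
In view of \eqref{negpart} we get $\eta e_c(c)-C\le I(c)\le C(1+T-c)$.

It follows that the negative part of $d(1/k)$ contributes only $O(\delta)$ to \eqref{abel}. So $I(0)\le C$, $\tau\le T+C$, and
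\[
\int(t-t_{x(z)})\,d\mu(z)\le C,
\]
with a nonnegative integrand. Now \eqref{growth2} follows from \eqref{growth}. It shows that $\{t\le L\}$ is mapped into the inner collar, and so has measure $o(1)$. On $\{t\ge\tau-L,\ x\le T-L'\}$ we have $t-t_{x(z)}\ge L'/C-L$, so this set has small measure if $L'$ is large. Finally $\mu\{x\ge T-L'\}\to0$.
\end{proof}

\section{Convergence to the critical Nitsche map}\label{conv}
We shall use the standard fact that an equicontinuous family of smooth solutions of $|\Delta W|\le C|\nabla W|^2$ has locally bounded and equicontinuous gradients \cite[Chapter~8]{LU}.

A sequence of points of $\Sigma$ is called \emph{central} if $t\to\infty$ and $\tau-t\to\infty$. A limit holds \emph{near} the sequence if it is uniform within every bounded distance from it. The next three lemmas concern the long case.

\begin{lemma}[Decoupling Lemma]\label{dec}
Let $\psi$ be holomorphic on $\Sigma$, with $|\psi|\le C|a|^2$ for $d\le t\le\tau-d$. Then $|\psi/a^2|$ obeys the maximum principle up to a factor $1+o(1)$. There are sets $E\subset\Sigma$ with $\mu(E)\to0$ such that every sequence of points outside $E$ is central and $\psi/a^2\to0$ near it.
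\end{lemma}

\begin{proof}
We may assume $\psi\not\equiv0$. Put
\[
\Theta=\log|\psi/a^2|+\delta\Phi/(\eta f_1^2).
\]
The added term is $O(\delta)$. By Lemma~\ref{hol}, (b) and \eqref{Phi}, $\Delta\Theta\ge2K^+J$. This gives the first assertion. Also $\av\Theta$ is convex and at most $C$ on $[d,\tau-d]$, and its second derivative dominates the projection of $\mu$ to the $t$-axis.

Let $L\to\infty$ so slowly that the last assertion of Lemma~\ref{bounds} still holds. At a point of $[L,\tau-L]$ where $\av\Theta\ge-\sqrt L$, the one-sided derivatives of $\av\Theta$ are $O(L^{-1/2})$. So the circles over all such points have total $\mu$-measure $O(L^{-1/2})$. Let $E$ be their union with $\{t\le L\}\cup\{t\ge\tau-L\}$.

Along a sequence outside $E$ we have $\av\Theta\to-\infty$. Subharmonic functions bounded above either tend to $-\infty$ locally uniformly or have a subsequence converging in $L^1_{loc}$. In the latter case their circular means, being convex, would be locally bounded. Hence $\Theta\to-\infty$ near the sequence.
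\end{proof}

\begin{lemma}\label{blow}
Translate $\Sigma$ along a sequence of points with $t\to\infty$, and suppose that $b/a\to0$ locally uniformly in the limiting open cylinder or half-cylinder. Then $x\to\infty$ there, and $x+i\theta$, up to additive constants, subconverges in $C^1_{loc}$ to a conformal embedding. If the sequence is central, then $\nabla D\to0$ near it.
\end{lemma}

\begin{proof}
The coordinate $\sigma+i\theta$, where $\sigma=\int_{r_0}^rdr/f\ge0$, is conformal on $\A$. The embeddings $e^{\sigma+i\theta}$, normalized at the base point, omit $0$ and $\infty$, have winding number one, and have dilatation tending to zero. So they subconverge to a univalent function with a simple zero at $t=-\infty$. Since $\sigma\ge0$, this forces $\sigma\to\infty$ at the base points. Thus $x\to\infty$ and $dx/d\sigma=\coth\omega\to1$. The convergence is in $C^1_{loc}$ by \eqref{elx}. On the whole cylinder the limit is a multiple of $e^z$.
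\end{proof}

Put $Z(t)=\av{\log|a|-\omega(x)}$ and $\Lambda=\omega(T)-\av{\log|A|}$. Directly from the definitions,
\begin{equation}\label{Z}
ae^{-\omega}=1+2\,\frac{S\,(x-t)_z+if\vt_z}{S+f},\qquad \int_{t'>t}kV_1=Z(t)+\Lambda .
\end{equation}

\begin{lemma}\label{I0}
In the long case $\Lambda\ge-o(1)$ and $I(0)\le o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{upper}, $A=\av A+o(f_1)$ on $t=\tau/2$. Since $|B|\le|A|e^{-2U}$, estimate \eqref{BM} shows that
\begin{equation}\label{Bsmall}
\av{|B|}=o(f_1)\quad\text{on some circle with }\ \tau/2\le t\le\tau/2+d .
\end{equation}
By \eqref{AB}, $|\av A|\le(2+o(1))f_1=(1+o(1))e^{\omega(T)}$. Hence $\Lambda\ge-o(1)$.

Apply Lemma~\ref{dec} to $\psi=\varphi$, so that $\psi/a^2=b/a$. Near a sequence $z\notin E$ we have $\nabla D\to0$ by Lemma~\ref{blow}. The level curve of $x$ through $z$ is then within $o(1)$ of the circle through $z$, and \eqref{Z} gives $I(x(z))=\Lambda+o(1)$. On $E$ we use $I\ge-C$. So the integral in \eqref{abel} is at least $-o(1)$.
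\end{proof}

In the short case the total variation of $k$ tends to zero, and $I(0)\le o(1)$ follows at once from \eqref{abel}.

\begin{proposition}\label{qual}
For every $d'>0$, $\nabla D\to0$ uniformly for $d'\le t\le\tau-d'$. In this region $x-t\to0$ at bounded distance from $t=0$, and $x-t-(T-\tau)\to0$ at bounded distance from $t=\tau$.
\end{proposition}

\begin{proof}
\emph{Step 1. The inner circle.} The Fourier series of $N_1$ gives $|N_1|\le Ce^{-t}$ for $t\ge d$. Hence $\int_{t>d}|N_1K|J\to0$ by Lemma~\ref{bounds}. By \eqref{Phi} and \eqref{growth2}, $\nabla\theta$ is bounded in $L^2(t<2d)$. Let $\zeta(t)$ be a cutoff equal to $1$ on $[0,d]$ and to $0$ beyond $2d$. Then
\[
\Bigl|\int\zeta N_1KJ\Bigr|=\Bigl|\int(k-k(0))\nabla(\zeta N_1)\cdot\nabla^\perp\theta\Bigr|=o(1)\|\nabla N_1\|_2 .
\]
Thus \eqref{green} becomes
\begin{equation}\label{Ubar}
\av{\theta_sU}(0)=\omega(T)-I(0)+(k(0)+o(1))\|\nabla N_1\|_2^2+o(1).
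\end{equation}

The function $r-r_0$ is subharmonic and is bounded on $t=d$, so $r_t\le C$ on $t=0$. We claim that $\av{r_t\sinh U}(0)\ge-o(1)$. In the short case $U\ge-\int\mathcal G\,d\mu$ and $\mu(\Sigma)\to0$, so $\av{e^{U^-}}(0)\to1$ by Jensen's inequality. In the long case $\mu\{t\le1\}\to0$, and the same inequality gives $\av{e^{-U}}(0)\le Ce^{-\av U(0)}\to0$. This proves the claim.

Now \eqref{master} yields
\[
\cosh\bigl(\av{\theta_sU}(0)\bigr)\le\cosh\omega(T)\,\av{\theta_s\cos\chi}(\tau)+o(1).
\]
Together with \eqref{Ubar} and $I(0)\le o(1)$ this shows that
\[
I(0)\to0,\qquad \|\nabla N_1\|_2\to0,\qquad \av{\theta_s(1-\cos\chi)}(\tau)\to0 .
\]
If $\vt_n$ are the Fourier coefficients of $\vt(0,\cdot)$, then $\|\nabla N_1\|_2^2=\sum n\tanh(n\tau)|\vt_n|^2$. So, after a rotation of the target, $\vt(0,\cdot)\to0$ in $L^2$.

\emph{Step 2. The outer circle.} On $t=\tau$ we have $N_t\to-1$ uniformly. The kernel $-\partial_t\mathcal G(z,z')$ on this circle is positive, has mean one, and equals $1+O(e^{t'-\tau})$ for $t'\le\tau-1$. By \eqref{rep} and Lemma~\ref{bounds}, $U_t(\tau,\cdot)\to-k_1$ in $L^1$. Therefore $\chi-k_1\vt$ is within $o(1)$ of a constant on $t=\tau$.

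Regard $s$ as an increasing function of $\theta$ on this circle, and pass to a pointwise limit $s(\theta)$. By Step~1, $k_1(\theta-s(\theta))$ lies almost everywhere in one coset of $2\pi\mathbb Z$. It is periodic and can only jump downward, so it is constant. Hence $\vt(\tau,\cdot)$ is within $o(1)$ of a constant, and $\theta_se^{i\chi}ds\to ds$ weakly.

\emph{Step 3. The inner end.} On the universal cover put $w=(1+k(0)(r-r_0))e^{ik(0)\theta}$. For bounded $t$, \eqref{el} and \eqref{growth2} give $\Delta w=o(1)|\nabla h|^2$. By \eqref{Phi} the energy is locally bounded up to $t=0$, and in the short case $\int(\tau-t)|\nabla h|^2\le C$. The mappings $h$ are equicontinuous in the interior by the Courant--Lebesgue lemma. So $w$ converges in $C^1_{loc}$ to a harmonic function, still denoted by $w$, with $|w|\ge1$. Testing the equation against functions that vanish on $\partial\Sigma$, we see that the boundary values pass to the limit.

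In the short case Steps~1 and 2 give $w=(\cosh k_0t+c\sinh k_0t)e^{ik_0s}$. Here $\re c\ge0$ because $|w|\ge1$. Also $|w(\tau,\cdot)|=\cosh k_0T\le\cosh k_0\tau$. Hence $c=0$ and $\tau=T$ in the limit, and the proof is complete.

In the long case $|w|\le Ce^{k_0t}$ by \eqref{growth2}, so
\[
w=\cosh(k_0t)e^{ik_0s}+\sum_{m\in k_0+\mathbb Z,\ |m|\le k_0}c_m\frac{\sinh mt}m\,e^{ims},
\]
where $\sinh(mt)/m$ means $t$ for $m=0$. The condition $|w|\ge1$ gives $\re\sum c_me^{i(m-k_0)s}\ge0$. The limit of $|a|e^{-k_0t}$ is $2|w_z|e^{-k_0t}/k_0$, and this tends to $|1+c_{k_0}/k_0|$ as $t\to\infty$. On the other hand
\[
\av{\log|a|}(t)=I(0)-\Lambda+\int_0^t\av{k\theta_s}\,dt\le k_0t+o(1).
\]
So $|1+c_{k_0}/k_0|\le1$, while $\re c_{k_0}\ge0$. Thus $c_{k_0}=0$. The nonnegative trigonometric polynomial above then has mean zero, and all $c_m$ vanish.

\emph{Step 4. The rest of the long cylinder.} Expand $A/f_1$ and $B/f_1$ in powers $e^{n(z-\tau)}$. By Lemma~\ref{upper} both functions are locally bounded in the half-cylinder $t-\tau<0$. By that lemma and \eqref{Bsmall}, the coefficients of the first with $n<0$ and of the second with $n\le0$ tend to zero. Now \eqref{AB} and Step~2 give $A/f_1\to2$ and $B/f_1\to0$ locally uniformly. In this half-cylinder $U$ is locally bounded above, and $U\to k_1(\tau-t)$ in $L^1_{loc}$ by \eqref{rep}. Hence $b/a\to0$ locally uniformly and $|a|/f_1\to2e^{k_1(t-\tau)}$ in measure.

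Lemma~\ref{blow} applies. Since $|a|=(2+o(1))f\,|(x+i\theta)_z|$, the function $x-T$ stays locally bounded. The conformal limit $W$ of $x-T+i(\theta-\mathrm{const})$ satisfies $|(e^{k_1W})'|=k_1e^{k_1(t-\tau)}$, and $e^{k_1W}\to0$ as $t\to-\infty$. So $W=z-\tau+i\,\mathrm{const}$, as claimed.

Finally, by Step~3, $|b/a|\to e^{-2k_0L}$ on each circle $t=L$. By the maximum principle $b/a\to0$ near every central sequence. Lemma~\ref{blow} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main} and its corollaries}\label{second}
We apply Lemma~\ref{pic} twice. For $t\le2d$ we take $\ell=\ell'=\ell_0$, so that $u=x-t$. For $t\ge\tau-2d$ we take $\ell=T$, $\ell'=\tau$, and mark the resulting quantities by a tilde, so that $\tilde u=u-(T-\tau)$. By Proposition~\ref{qual} and injectivity, $x\le\ell_0/2$ in the first layer and $T-x\le\ell_0/2$ in the second. Thus \eqref{margin} holds in both, and
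\begin{equation}\label{layers}
q(t)=\frac{\av{r_t}(0)}{k(0)}+\int_{t'<t}Q,\qquad \tilde q(t)=-\int_{t'>t}\tilde Q .
\end{equation}
In the first layer $\xi$ is comparable to $x$, so
\begin{equation}\label{inner}
x|V|^2\le CQ,\qquad \kappa\ge1-Cx,\qquad \lambda\le Cx .
\end{equation}
Define $\eps\ge0$ by
\begin{equation}\label{eps}
\eps^2=q(2d)-\tilde q(\tau-2d)+\sup_{d\le t\le\tau-d}|\nabla D|^2 .
\end{equation}
Each of the three contributions is nonnegative, and $\eps\to0$ by Proposition~\ref{qual}. We shall show that each is $o(\eps^2)$.

\subsection{Means are of second order}
By \eqref{flux},
\begin{equation}\label{F}
F(t):=\av{S^2V_1}(t)=\int_{t'<t}SS'|V|^2 .
\end{equation}
By \eqref{inner}, $F(2d)=O(\eps^2)$. On $[d,\tau-d]$ we have $x_t\ge1/2$, so $S^2$ grows at least like $e^{\eta t}$. The oscillation of $\log S$ on a circle is $O(\max|\nabla D|)$. Hence \eqref{F} and the first formula in \eqref{Z} give, on $[d,\tau-d]$,
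\begin{equation}\label{means}
|\av{V_1}(t)|+|Z(t)|\le Ce^{-\eta t}\eps^2+C\sup_{d\le t'\le t}e^{-\eta(t-t')/2}\max_s|\nabla D(t',s)|^2 .
\end{equation}
In particular both are $O(\eps^2)$. It follows that $q(2d)=(1+o(1))\av u(2d)+O(\eps^2)$, and likewise for $\tilde q$. So $\av u(2d)$ and $\av{\tilde u}(\tau-2d)$ are $O(\eps^2)$. Since
\begin{equation}\label{split}
T-\tau=\av u(2d)+\int_{2d}^{\tau-2d}\av{V_1}\,dt-\av{\tilde u}(\tau-2d)
\end{equation}
is not zero, we have $\eps>0$.

\begin{lemma}\label{middle}
Consider the long case. If $(\varphi+1)/a^2=o(\eps)$ near a central sequence, then $\nabla D=o(\eps)$ near it. Moreover
\[
\int_{2d}^{\tau-2d}\av{V_1}\,dt=\frac{Z(2d)}{k(0)}-\frac{Z(\tau-2d)}{k(T)}+o(\eps^2).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{hopf}
\varphi+1=2f^2(V_1-iV_2)(x+i\theta)_z+1-4x_z^2 .
\end{equation}
For $d\le t\le\tau-d$, $|a|$ is comparable to $f$, and $f\to\infty$ near a central sequence. So the hypothesis gives $V=o(\eps)$. Every limit of $(D-\mathrm{const})/\eps$ is then a holomorphic function on the whole cylinder with bounded derivative, hence a constant. The convergence is in $C^1_{loc}$ because $|\Delta D|\le C|\nabla D|$. This proves the first assertion.

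For $c\in[0,T]$ let $t(c)$ be the point of $[2d,\tau-2d]$ at which $\av x$ is closest to $c$. Write $1/k(x)=1/k(0)+\int_0^xd(1/k)$ and use $Z'=-\av{kV_1}$. We obtain the stated formula with the error
\[
\int_0^T\Bigl(Z(t(c))+\int_{2d<t<\tau-2d}(\mathbf 1_{x>c}-\mathbf 1_{t>t(c)})\,kV_1\Bigr)\,d\Bigl(\frac1{k(c)}\Bigr).
\]
The inner integral is bounded by a multiple of $\sup|\nabla D|^2$ within unit distance of the circle $t(c)$. So the integrand is $O(\eps^2)$ for all $c$. By \eqref{hopf}, Lemma~\ref{dec} applies to $\psi=(\varphi+1)/\eps$. If $c=x(z)$ with $z\notin E$, then the integrand is $o(\eps^2)$, by the first assertion and \eqref{means}. As $\mu(E)\to0$ and \eqref{negpart} holds, the error is $o(\eps^2)$.
\end{proof}

\subsection{The linearized problem}
On compact subsets of the open layers, $Q$ and $\tilde Q$ control $|V|^2+|\nabla y|^2$. Hence $\nabla D/\eps$ is locally bounded in $L^2$ there. Since $|\Delta D|\le C|\nabla D|$ locally, $u/\eps$ and $(\vt-\mathrm{const})/\eps$ converge in $C^1_{loc}$. In the short case the limit lives on $0<t<\tau$, and $\tilde u-u=O(\eps^2)$. In the long case we get one limit on $t>0$. Using $\tilde u$ and shifting $\tau$ to $0$, we get a second one on $t<0$, which we call the outer limit. Both have bounded gradient at infinity.

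In the formulas for the limits, $u,\vt,V$ stand for the limits of the rescaled quantities, and $k$ is the constant $k_0$ or $k_1$. The coefficients become $f=\cosh kt$ and $S=\sinh kt$. For the outer limit they become $f=S=e^{kt}$, after division by $f_1$. Let $w_0=fe^{iks}$. The linearization of \eqref{elx} says that
\[
v=k(Su+if\vt)e^{iks}
\]
is harmonic. In terms of Fourier coefficients,
\begin{equation}\label{modes}
g=f\vt_n\mp iSu_n\quad\text{solves}\quad g''=(n\pm k)^2g .
\end{equation}
We have $u_0=0$, and we choose the free constant in $\vt$ so that $\vt_0=j\tanh kt$. For the outer limit $\vt_0$ is constant, and we take it to be zero.

By \eqref{F}, the means $\av u/\eps^2$ converge in $C^1_{loc}$ to a function $p$; for the outer limit we use $\av{\tilde u}/\eps^2$. By Taylor's formula, $F/\eps^2$, $q/\eps^2$ and $Z/\eps^2$ converge to
\begin{align*}
\mathfrak f&=S^2p'+2SS'\av{uV_1},\\
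\mathfrak q&=p+\lambda p'+\av{u\vt_s+u^2/X+(\lambda'+2\lambda/X)uV_1},\\
\mathfrak z&=\frac S{S+f}\,p'+\av{\text{a quadratic form in }u,\nabla u,\nabla\vt}.
\end{align*}
The limit $\tilde{\mathfrak q}$ has the same form as $\mathfrak q$. In the short case $p$ is replaced in it by $p-\Gamma$, where
\[
\Gamma=\lim(T-\tau)/\eps^2\le0 .
\]
This limit exists in the long case too, by \eqref{split} and Lemma~\ref{middle}. We have $\mathfrak f'=SS'\av{|V|^2}$ and $\mathfrak q'=\av{Q_2}$, where
\[
Q_2=|X\nabla(u/X)-(1-\lambda/X)V|^2+\bigl(\kappa-(1-\lambda/X)^2\bigr)|V|^2,
\]
and similarly for $\tilde{\mathfrak q}$. By \eqref{layers}, \eqref{F} and Fatou's lemma, the three constants
\[
e_0=\mathfrak f(t)-\int_{t'<t}SS'|V|^2,\quad e_1=\mathfrak q(t)-\int_{t'<t}Q_2,\quad e_2=-\tilde{\mathfrak q}(t)-\int_{t'>t}\tilde Q_2
\]
are nonnegative. They record what is lost at the boundary in the limit.

\begin{lemma}\label{bc}
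Each $u_n$ is smooth up to the boundary circles and vanishes on them.
\end{lemma}

\begin{proof}
By \eqref{modes}, $Su_n$ and $f\vt_n$ are entire functions of $t$. At the outer circle the claim follows from $\int\tilde Q_2<\infty$. At the inner circle $\int t|V|^2<\infty$, so $u_n$ has no pole.

To find $u_n(0)$ we return to the sequence. From \eqref{lam},
\[
\dv(u\nabla^\perp\theta+\lambda V)-\vt_s=(\kappa-1)|V|^2+|\nabla\vt|^2 .
\]
The integral of the left side over $t<2d$ is $O(\eps^2)$. By \eqref{inner}, so is the integral of $|\kappa-1||V|^2+|\nabla\vt|^2$. Multiply the identity by $e^{-ins}$ and integrate over $(0,t)$. Using $\av{r_t}(0)=O(\eps^2)$, \eqref{inner} and the Cauchy--Schwarz inequality, we get
\[
\av{e^{-ins}(u\theta_s+\lambda V_1)}(t)=O(\eps^2)+O_n(\eps\sqrt t).
\]
Divide by $\eps$, pass to the limit, and let $t\to0$.
\end{proof}

We now solve for $p$. For small $\eps$ the harmonic function $w_0+\eps v$ defines, on any compact subcylinder, an exact harmonic mapping into the flat cone. It is given by $w_0+\eps v=f(x)e^{ik\theta}$, and its first order term is $(u,\vt)$. The mean of $\re\bigl((w_0+\eps v)e^{-iks}\bigr)$ equals $f(t)$. Expanding this relation shows that the second order term of $\av{x-t}$ is
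\[
p^*=\frac{kf}{2S}\av{\vt^2-u^2}.
\]
The identities \eqref{flux} and $q'=\av Q$ are local, so they hold for this family. Thus $p^*$ satisfies the same equations for $\mathfrak f'$, $\mathfrak q'$ and $\tilde{\mathfrak q}'$ as $p$. The same is true for each pair of modes $\pm n$ separately. From the equation for $\mathfrak f'$ we get
\[
p=p^*+\alpha+\gamma\coth kt
\]
with constants $\alpha,\gamma$. For the outer limit $p=p^*+\tilde\alpha$, since $p'$ is bounded at infinity.

We evaluate $e_0,e_1,e_2$ mode by mode at the boundary, using Lemma~\ref{bc}. Note that $\coth kt+\lambda(\coth kt)'=\coth k\ell$. The result is
\begin{align}
e_0&=-k\gamma-\frac{k^2}2\sum|\vt_n(0)|^2,\label{e0}\\
e_1&=\alpha-\frac{e_0}k\coth k\ell_0+\sum\re\bigl(\overline{\vt_n}\vt_n'\bigr)(0),\label{e1}\\
e_2&=\Gamma-\alpha-\gamma\coth k\tau-\frac k2\coth k\tau\sum|\vt_n(\tau)|^2&&\text{(short case)},\label{e2s}\\
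e_2&=-\tilde\alpha-\frac{k_1}2\sum|\tilde\vt_n(0)|^2&&\text{(long case)}.\label{e2l}
\end{align}
Here $\tilde\vt$ belongs to the outer limit. The series converge because the Fourier expansions of all other terms converge at an interior $t$.

Put $H=\coth k\tau$ in the short case and $H=1$ in the long case.

\begin{lemma}\label{gap}
For $n\ne0$ we have $\vt_n'(0)=-M_n\vt_n(0)$ with $M_n>kH/2$.
\end{lemma}

\begin{proof}
Let $n\ge1$. Since $u_n(0)=0$, the two functions in \eqref{modes} are
\[
\vt_n(0)\cosh mt+\vt_n'(0)\frac{\sinh mt}m,\qquad m=n+k\ \text{ and }\ m=|n-k| .
\]
In the long case they are $O(te^{kt})$, which forces $M_n=n+k$.

In the short case they agree at $t=\tau$. Then $M_n$ is the quotient of the increments of $\cosh m\tau$ and of $\sinh(m\tau)/m$ over $[\,|n-k|,n+k\,]$. So it is a weighted mean over this interval of
\[
\frac m{\coth m\tau-1/(m\tau)}\ge\max\Bigl(m,\frac3\tau\Bigr).
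\]
The weight is increasing, because $\sinh(m\tau)/m$ is convex in $m$. The midpoint of the interval is at least $k$. Hence $M_n\ge\max(k,3/\tau)$, whereas $kH\le k+1/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{e0}, \eqref{e1} and Lemma~\ref{gap},
\begin{equation}\label{pos}
\alpha+\gamma H=e_1+\frac{e_0}k(\coth k\ell_0-H)+\sum_{n\ne0}\Bigl(M_n-\frac{kH}2\Bigr)|\vt_n(0)|^2,
\end{equation}
and all coefficients on the right are positive. In the short case \eqref{e2s} reads
\[
\Gamma=(\alpha+\gamma H)+e_2+\frac{kH}2\sum|\vt_n(\tau)|^2 .
\]

In the long case we need $\mathfrak z$. For the family $w_0+\eps v$ we have
\[
Z+k\av{x-t}=\av{\log|1+\eps g|},\qquad g=v_z/(w_0)_z .
\]
The function $g$ is holomorphic and periodic, and grows at most linearly on the half-cylinder. So it is bounded at infinity and $\av{g^2}=\av g^2$. Here $\av g=ikj$ for the inner limit and $\av g=0$ for the outer one. Adding the contribution of $p-p^*$, we find
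\[
\mathfrak z+kp=\frac{k^2j^2}2+k(\alpha+\gamma)\quad\text{and}\quad\mathfrak z+kp=k\tilde\alpha,
\]
respectively. Now \eqref{split}, Lemma~\ref{middle} and \eqref{e2l} give
\[
\Gamma=\frac{k_0j^2}2+(\alpha+\gamma)+e_2+\frac{k_1}2\sum|\tilde\vt_n(0)|^2 .
\]

Since $\Gamma\le0$, in both cases every term vanishes, including those in \eqref{pos}. Thus $e_0=e_1=e_2=j=0$, and $\vt_n(0)=\vt_n'(0)=0$ for all $n$. So the inner limit is zero. For the outer limit, the solutions \eqref{modes} vanish at $t=0$ and decay as $t\to-\infty$, so they are zero as well.

Consequently $q(2d)$ and $\tilde q(\tau-2d)$ are $o(\eps^2)$. Also $\nabla D=o(\eps)$ on $d\le t\le\tau-d$ at bounded distance from either end. In the long case \eqref{hopf} gives $(\varphi+1)/a^2=o(\eps)$ on the circles $t=d$ and $t=\tau-d$. By the maximum principle the same holds between them, and Lemma~\ref{middle} gives $\nabla D=o(\eps)$ near every central sequence. So the right side of \eqref{eps} is $o(\eps^2)$. This contradiction proves that $\Mod\Omega\le\Psi(\A)$ is necessary. The radial mappings show that it is sufficient.
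\end{proof}

\begin{proof}[Proof of Corollaries~\ref{complete} and \ref{small}]
In Corollary~\ref{complete} we have $\eta\le k\le1$, so (a) and (b) hold. The collar of a very small circle lies near the origin, and that of a very large circle lies near infinity. In either case it carries little curvature, which proves (i). Part (ii) follows because the curvature of the collars is at most the total curvature, and also at most $4\pi\eta^{-1}\log(1/\delta)\sup f^2K$.

In Corollary~\ref{small} we have $|k-1|\le\delta_0/2\pi$ and $f(r_1)^2=2\int_0^{r_1}fk\,dr\le\mathrm{Area}$. So (a)--(c) hold with $\eta=1/2$ when $\delta_0$ is small.
\end{proof}

\section{Negative curvature and proof of Theorem~\ref{neg}}\label{negsec}
When $k$ increases through $n/2$, the $n$-th mode of the dilatation is largest where the curvature sits, and Lemma~\ref{dec} fails. We use this mode to perturb the critical map $h_0=(R(t),s)$, where $R$ is the inverse of $x(r)$.

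\emph{Step 1. The perturbation.} We work on $0\le t\le T+1$, with coefficients evaluated at $x=t$. Let $P$ be the solution of
\[
(\tanh^2\omega\,P')'=n^2\tanh^2\omega\,P
\]
that is regular at $0$, with $P(0)=1$. Put $V=f^{-2}\nabla(P\cos ns)$. Then $\dv(S^2V)=\curl(f^2V)=0$. Define $u$ and $\vt$, both of frequency $n$ in $s$, by
\[
\Delta u=\dv V,\qquad u(0,\cdot)=u(T,\cdot)=0,\qquad \nabla^\perp\vt=\nabla u-V .
\]
By \eqref{flux}, $(Su,\vt)$ solves the linearization of \eqref{el} at $h_0$.

The equations for a second order term $(r_2,\theta_2)$ involve only the frequencies $0$ and $2n$, so they are ordinary differential equations. Solve them with $r_2=\theta_2=\partial_t\theta_2=0$ and $\partial_tr_2=\varrho>0$ at $t=0$. Then
\[
h_0+\eps(Su,\vt)+\eps^2(r_2,\theta_2)
\]
solves \eqref{el} up to $O(\eps^3)$. The linearized operator maps the $C^{2,\alpha}$ fields vanishing on $t=0$ onto $C^\alpha$. Indeed, its range has finite codimension, and an element orthogonal to the range solves the adjoint system with zero Cauchy data on $t=T+1$, so all its Fourier coefficients vanish. By the implicit function theorem we may add a correction of size $O(\eps^3)$ in $C^{2,\alpha}$, vanishing on $t=0$, and obtain a harmonic mapping $h$.

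For small $\eps$ we have
\[
r_t\ge ct+\varrho\eps^2/2,\quad r_s=O(\eps t),\quad \theta_t=O(\eps),\quad \theta_s=1+O(\eps),
\]
with $c>0$. So the circles are mapped onto graphs over $\theta$, and $J>0$. Hence $h$ is an embedding.

For $t>0$ write $x=t+\eps u+\eps^2u_2+O(\eps^3)$ and $p=\av{u_2}$. The preimage of $\A$ is bounded by $t=0$ and $t=T-\eps^2u_2(T,s)+O(\eps^3)$. Its modulus is therefore $T-\eps^2p(T)+O(\eps^3)$. We have $p(0+)=\varrho/k_-$. The terms of order $\eps^2$ in \eqref{lam}, with $\ell=T$, give
\[
p(T)=\frac\varrho{k_-}+\int_{t<T}\bigl(\kappa|V|^2-\nabla u\cdot V\bigr)=\frac\varrho{k_-}+\int_{t<T}\bigl(\kappa|V|^2-|\nabla u|^2\bigr).
\]
As $\varrho$ may be taken arbitrarily small, it remains to show that the last integral is negative.

\emph{Step 2. The sign.} Let $r_0\to0$ and $r_1\to\infty$. We have
\[
P''=n^2P-\frac{4k}{\sinh2\omega}P',\qquad 0\le P'\le nP,
\]
and the coefficient of $P'$ decays exponentially, uniformly in $r_0$. Hence $Pe^{-nt}$ lies between two positive constants, and $P'/P\to n$ uniformly as $t\to\infty$.

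Translate $t$ so that a fixed parallel corresponds to $t=0$. In the limit $t$ becomes the conformal coordinate of the surface, and $f'=kf$. After multiplication by a constant,
\[
V\to v(t)(\cos ns,-\sin ns),\qquad v=e^{nt}/f^2 .
\]
The convergence is dominated by $Ce^{-c|t|}$, because $k_-<n/2<k_+$. Also $\kappa\le\max k/\min k$ and $\kappa\to kf^2\int_t^\infty f^{-2}dt$.

Let $g$ be the solution of $g'+ng=v$ that decays at both ends. From $v'=(n-2k)v$ we get $\bigl(f^2(n^2g^2-g'^2)\bigr)'=2kf^2v^2$. By Fubini's theorem,
\[
\lim\int\kappa|V|^2=\frac12\int_{\mathbb R}(n^2g^2-g'^2)\,dt .
\]
On the other hand, $\int|\nabla u|^2$ is the maximum of $\int(2\nabla\psi\cdot V-|\nabla\psi|^2)$ over functions $\psi$ vanishing on both circles. Testing with cutoffs of $g\cos ns$ gives
\[
\liminf\int|\nabla u|^2\ge\frac12\int_{\mathbb R}(n^2g^2+g'^2)\,dt .
\]
Therefore
\[
\limsup\int\bigl(\kappa|V|^2-|\nabla u|^2\bigr)\le-\int_{\mathbb R}g'^2\,dt<0,
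\]
and Theorem~\ref{neg} is proved. \qed

\end{document}
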